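\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\oR}{\overline R}
\newcommand{\oX}{\overline X}
\newcommand{\oY}{\overline Y}
\newcommand{\Fslc}{\overline F{}_\rho^{\,\mathrm{slc}}}
\newcommand{\BB}{\overline{\bD/\Gamma}{}^{\,\mathrm{bb}}}
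\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title[Periods of stable K3 pairs with automorphism]
{Periods of stable K3 pairs\\ with a nonsymplectic automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alexeev, Engel, and Han on K3
surfaces with a nonsymplectic automorphism fixing a curve of genus at
least two: this curve is a recognizable divisor, and the resulting stable
pair compactification is semitoroidal. Semitoroidality is deduced from
Serre duality on the stable surfaces, with no use of Kulikov models.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\sigma$ be an automorphism of order $n>1$ of a K3 surface $X$, and
suppose that it is \emph{nonsymplectic}, in the sense that it multiplies
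the holomorphic $2$-form by $\zeta=\exp(2\pi i/n)$. Prescribe the action
of $\sigma$ on $H^2(X,\bZ)$ by an isometry $\rho$ of the K3 lattice. The
pairs $(X,\sigma)$ then form a moduli space $F_\rho$, whose points fill a
dense open subset of an arithmetic quotient $\bD_\rho/\Gamma_\rho$. Our
standing hypothesis on these pairs is:
\begin{equation}\label{eq:g2}\tag{$\exists g\ge2$}
  \sigma \text{ fixes pointwise a curve $R$ of genus } g\ge 2.
\end{equation}
Such a curve is smooth, big and nef, and unique. Contracting the
$(-2)$-curves orthogonal to it gives a stable pair $(\oX,\epsilon\oR)$.
The normalized closure of the locus of these pairs in the KSBA moduli
space is denoted $\Fslc$.

Alexeev, Engel, and Han \cite[Thm.~3.26]{AEH24} proved that $R$ is
\emph{recognizable} and that $\Fslc$ is a \emph{semitoroidal}
compactification of $\bD_\rho/\Gamma_\rho$. The purpose of this paper is
to give a simpler proof of both statements, which together form
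Theorem~\ref{thm:main} below.

In \cite{AEH24} the second statement is derived from the first by
adapting the theory of Alexeev and Engel \cite{AE23}. For each monodromy
invariant $\lambda$ one builds a ``$\lambda$-family'' of Kulikov surfaces
along an entire boundary divisor. One modifies it globally until $R$ is
nef and contains no strata, and then one studies the strata of stable
pairs so obtained. Odaka \cite{Oda22} shortened the last step, and found
another route through the minimal model program. Both of his arguments
take the $\lambda$-families as input.

\smallskip

We work on the stable surfaces instead. The \emph{periods} of such a
surface $X$ are the values of the map
$H^2(X,\bQ)\to H^2(X,\cO_X)\simeq\bC$. Since $X$ is Du Bois and
$\omega_X\simeq\cO_X$, Serre duality shows that a family with constant
periods generically carries a horizontal vector field. The average of
this field over the powers of $\sigma$ preserves the fixed curve, so the
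stable pair is constant too. On the other hand, all stable limits over a
point of a divisorial toroidal stratum have their periods in a single
countable set. Hence the map to $\Fslc$ is regular at such a point, and a
Newton polyhedron produces the fan. The argument is the same for all $n$
and for degenerations of Types I, II, III. Recognizability plays no role
in it. We prove recognizability separately, by a local argument near one
Kulikov surface.

From \cite{AEH24} we take only definitions. From \cite{AE23} we use one
theorem, which concerns arithmetic quotients alone and also ends the
original proof: a normal compactification of a Type IV quotient lying
between a toroidal and the Baily--Borel compactification is semitoroidal.

\smallskip

Several of the steps have precedents. The duality argument is the
classical proof of the local Torelli theorem for K3 surfaces, moved to
the Du Bois complex. For period maps of singular surfaces compare
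\cite{FS86, FG24}, and for maps which remember only the Hodge line along
a boundary stratum compare \cite{BFMT25}. Testing regularity on
divisorial strata is an idea of \cite{AE23} and \cite[Sec.~2]{Oda22}, and
our choice of fan is modeled on tropical compactifications \cite{Tev07}.
The morphism from stable pairs to the Baily--Borel compactification
appears in \cite{AET23}. Flops enter the proof of recognizability in
\cite{AEH24}, and they are performed in families in \cite{FS86, AE23}.
We do not compute the semifans. This is done in \cite{AET23, AE22} for
$n=2$, and in \cite{ADH24} for several families with $n=3,4$.

\smallskip

Section~\ref{sec:moduli} introduces the moduli space and its
compactifications. In Section~\ref{sec:periods} we study periods of
stable pairs and place $\Fslc$ between a toroidal and the Baily--Borel
compactification. Section~\ref{sec:recognizable} treats recognizability
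and concludes with the main theorem. The ground field is $\bC$.

\section{Moduli of K3s with an automorphism}
\label{sec:moduli}

\subsection{Notations}

Let $L$ be the K3 lattice and $\rho\in O(L)$ an isometry of order $n$. A
pair $(X,\sigma)$ as above is \emph{$\rho$-markable}, i.e.\ belongs to
$F_\rho$, if some isometry $H^2(X,\bZ)\simeq L$ takes $\sigma^*$ to
$\rho$. We assume that $F_\rho$ is nonempty and that its members satisfy
\eqref{eq:g2}. Let $\Gamma_\rho$ be the centralizer of $\rho$ in $O(L)$,
and let $T_\rho\subset L$ be the largest sublattice on which the
eigenvalues of $\rho$ are primitive $n$th roots of unity. Put
\[
  Q=\{[x]\in\bP L_\bC \mid x\cdot x=0\},\qquad
  Q_\rho=\{[x]\in Q\mid \rho x=\zeta x\}.
\]
Then $Q_\rho$ is a smooth quadric if $n=2$ and a projective space if
$n>2$. The period domain $\bD_\rho\subset Q_\rho$ is given by
$x\cdot\bar x>0$. It consists of two Type IV domains if $n=2$, and is a
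ball if $n>2$.

\subsection{The stable pair compactification}

The following is standard KSBA theory, see \cite[Sec.~3]{AET23} and
\cite{Kol23}. For $0<\epsilon\ll1$, the pairs $(\oX,\epsilon\oR)$ lie in
a proper Deligne--Mumford stack of stable pairs with projective coarse
space. Its points are pairs $(X,\epsilon R)$ such that
\begin{equation}\label{eq:cy}\tag{$*$}
  X \text{ is a connected projective Gorenstein slc surface with }
  \omega_X\simeq\cO_X,
\end{equation}
and $R$ is an effective ample Cartier divisor containing no log canonical
center.

\begin{definition}
$M=\Fslc$ is the normalization of the closure, in this coarse space, of
the set of pairs $(\oX,\epsilon\oR)$ coming from $F_\rho$.
\end{definition}

The next lemma is well known, cf.\ \cite[Sec.~11]{DK07} and \cite{AEH24}.
We recall the argument.

\begin{lemma}\label{lem:birational}
The period map induces a birational map
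$M\dashrightarrow\bD_\rho/\Gamma_\rho$.
\end{lemma}

\begin{proof}
The pair $(\oX,\oR)$ determines $\sigma$. Indeed, the ratio of two
choices preserves a big and nef class, so it has finite order. It fixes
$R$ pointwise and preserves the $2$-form, so it acts trivially on the
tangent space at a point of $R$. Thus it is the identity.

If two pairs $(X,\sigma)$ have the same period, some Hodge isometry
intertwines their automorphisms. A unique element of $\pm W$, where $W$
is the Weyl group, corrects it to an isometry preserving the K\"ahler
cones. By uniqueness this element commutes with $\sigma^*$, so the pairs
are isomorphic by the Torelli theorem. Conversely, suppose that
$x\in\bD_\rho$ is orthogonal to no root of $(L^\rho)^\perp$. Then a
general vector of positive square in $L^\rho$ is ample on some marked K3
surface with period $x$, and $\rho$ is induced by an automorphism.

The set of pairs coming from $F_\rho$ is constructible, since
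automorphism schemes of stable pairs are finite over the base, and the
period map is algebraic by \cite{Bor72}. We have shown that it is
injective with dense image, so it is birational.
\end{proof}

\subsection{Toroidal and semitoroidal compactifications}
\label{sec:toroidal}

We treat one connected component of $\bD_\rho/\Gamma_\rho$ at a time, and
keep the letter $M$ for the corresponding component of $\Fslc$. Write the
former as $\bD/\Gamma$, with $\bD$ connected and $\Gamma\subset
O(T_\rho)$. Fix a neat normal subgroup $\Gamma'\subset\Gamma$ of finite
index and put $Y=\bD/\Gamma'$. The lattice $T_\rho$ defines a variation
of rational Hodge structure $\bV$ on $Y$, and
Lemma~\ref{lem:birational} gives a $\Gamma$-invariant rational map
$\varphi\colon Y\dashrightarrow M$.

We need the following facts from \cite{AMRT10, Mum77}. Some
$\Gamma$-admissible fan gives a smooth projective toroidal
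compactification $\oY_0$ of $Y$ with simple normal crossing boundary. The
monodromy of $\bV$ around the boundary is unipotent, and the Hodge line
$\bV^{2,0}$ extends to a line subbundle $\cL$ of Deligne's canonical
extension of $\bV\otimes\cO_Y$. A positive power of $\cL$ is the pullback
of an ample line bundle on the Baily--Borel compactification $\BB$.

Below, $\oY\to\oY_0$ is the toroidal compactification defined by any
projective $\Gamma'$-admissible subdivision of this fan, and $\cL$ also
denotes the pullback to $\oY$. Let $\oY{}^\circ\subset\oY$ be the union
of $Y$ and the strata of codimension one. It is a smooth variety with
smooth boundary.

For $n=2$, semitoroidal compactifications are defined in \cite{Loo03}.
For $n>2$, the compactification $\oY$ is unique and its boundary is a
disjoint union of abelian varieties $A_J$, one for each cusp $J$. A
semifan is then a $\Gamma$-invariant choice of primitive $\rho$-invariant
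sublattices of the lattices $J^\perp/J$, equivalently of abelian
subvarieties $A_J'\subset A_J$. The semitoroidal compactification is
obtained by contracting the translates of each $A_J'$ to get a normal
space, and dividing by $\Gamma/\Gamma'$.

\begin{proposition}\label{prop:sandwich}
Let $\oY$ be given by a $\Gamma$-admissible fan. Suppose that the natural
map $\oY/\Gamma\to\BB$ factors through a birational morphism onto a
normal projective variety $M$. Then $M$ is a semitoroidal
compactification of $\bD/\Gamma$.
\end{proposition}

\begin{proof}
The natural map is an isomorphism over $\bD/\Gamma$, hence so are both
factors, and $M$ compactifies $\bD/\Gamma$. For $n=2$ the assertion is
now \cite[Thm.~5.14]{AE23}.

For $n>2$ we argue as indicated in \cite{AEH24}. Let $M'$ be the
normalization of $M$ in $\bC(Y)$. The morphism $\oY\to M'$ is birational
and $\Gamma$-equivariant. Its fibers are connected, and each nontrivial
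one lies in a single $A_J$. The pullback to $A_J$ of an ample class is
represented by a semipositive translation-invariant form, whose kernel is
tangent to an abelian subvariety $A_J'$. A curve in $A_J$ is contracted
iff it lies in a translate of $A_J'$. So these translates are the fibers,
and $M=M'/\Gamma$ is semitoroidal.
\end{proof}

\section{Periods of stable pairs}
\label{sec:periods}

\subsection{A local Torelli theorem}

If $X$ satisfies \eqref{eq:cy}, then $H^2(X,\cO_X)$ is a line, dual to
$H^0(X,\omega_X)$.

\begin{definition}
Let $K\subset\bC$ be a subset. We say that $X$ \emph{has periods in $K$}
if some isomorphism $H^2(X,\cO_X)\simeq\bC$ takes the image of
$H^2(X,\bQ)$ into $K$.
\end{definition}

\begin{proposition}\label{prop:torelli}
Let $f\colon\cX\to S$ be a flat projective family of surfaces satisfying
\eqref{eq:cy} over a smooth connected curve with an \'etale coordinate
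$s$. Suppose that all fibers have periods in the same countable set $K$.
Then, after shrinking $S$ to a dense open subset, there is a derivation
$v$ of $\cO_\cX$ with $v(s)=1$.
\end{proposition}

\begin{proof}
Choose a hyperresolution $e\colon\cX_\bullet\to\cX$ with finitely many
terms \cite{GNPP88}. Shrink $S$ so that it is affine, each $\cX_k\to S$
is smooth, and $\omega_{\cX/S}\simeq\cO_\cX$. Put
$\cA^p=Re_*\Omega^p_{\cX_\bullet/S}$. By inversion of adjunction
\cite[Thm.~4.9]{Kol13} the space $\cX$ is slc. Hence it is Du Bois
\cite{KK10}, \cite[Cor.~6.32]{Kol13}, which means that $\cA^0=\cO_\cX$.
The degree one part of the exact sequence of complexes
\begin{equation}\label{eq:derham}
  0\to\Omega^{*-1}_{\cX_\bullet/S}\xrightarrow{\ ds\wedge\ }
  \Omega^*_{\cX_\bullet}\to\Omega^*_{\cX_\bullet/S}\to0
\end{equation}
therefore gives an exact triangle
\begin{equation}\label{eq:triangle}
  \cO_\cX\xrightarrow{\ ds\ }Re_*\Omega^1_{\cX_\bullet}\to
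  \cA^1\xrightarrow{\ \kappa\ }\cO_\cX[1].
\end{equation}

By cohomological descent and the degeneration of the Hodge spectral
sequence \cite{Del74}, the sheaves $R^qf_*\cA^p$ are locally free, and
$R^{2-p}f_*\cA^p$ is the graded piece $\Gr_F^p$ of the flat bundle
$R^2f_*\bC\otimes\cO_S$. The Gauss--Manin connection $\nabla$ is the
connecting map of \eqref{eq:derham}, see \cite{KO68}. So the map
$\Gr^1_F\to\Gr^0_F$ induced by $\nabla_{\partial_s}$ is, up to sign,
\[
  R^1f_*(\kappa)\colon R^1f_*\cA^1\to R^2f_*\cO_\cX.
\]
Now $F^1$ is the kernel of $H^2(X_s,\bC)\to H^2(X_s,\cO_{X_s})$. This
hyperplane varies holomorphically, and in a flat rational basis it has an
equation with coefficients in $K$. A holomorphic map with countable image
is locally constant. Thus $F^1$ is flat and $R^1f_*(\kappa)=0$.

Since $f^!\cO_S\simeq\cO_\cX[2]$, relative Serre duality gives
\[
  \Hom(\cA^1,\cO_\cX[1])=\Hom(Rf_*\cA^1,\cO_S[-1])
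  =\Hom(R^1f_*\cA^1,\cO_S).
\]
The second equality holds because $S$ is affine and all $R^qf_*\cA^1$ are
locally free. This isomorphism sends $\kappa$ to $R^1f_*(\kappa)$
followed by the trace. Hence $\kappa=0$, and the first arrow of
\eqref{eq:triangle} has a left inverse. Composing it with the natural map
$\Omega^1_\cX\to Re_*\Omega^1_{\cX_\bullet}$, we get a homomorphism
$\Omega^1_\cX\to\cO_\cX$ which sends $ds$ to $1$.
\end{proof}

\subsection{The family of stable pairs}

Fix $\oY$ as in Section~\ref{sec:toroidal}. The stack of stable pairs has
a finite cover by a scheme \cite[Prop.~2.6]{Vis89}. So there are a normal
projective variety $Z$, generically finite surjective morphisms
\[
  M\xleftarrow{\ a\ }Z\xrightarrow{\ b\ }\oY,\qquad a=\varphi\circ b,
\]
and a family of stable pairs $f\colon(\cX,\epsilon\cR)\to Z$ inducing
$a$. Taking $\bC(Z)$ large enough, we may assume the following over a
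dense open set $Z^\circ\subset b^{-1}(Y)$. The family has a simultaneous
minimal resolution, which is a family of $\rho$-markable surfaces with
automorphism $\sigma$, and the $T_\rho$-part of its second cohomology is
$b^*\bV$.

Because $\Aut_Z(\cX,\cR)$ is finite over the normal variety $Z$, the
automorphism $\sigma$ extends to all of $\cX$. By \eqref{eq:cy}, the
sheaf $\cE=f_*\omega_{\cX/Z}$ is a line bundle dual to $R^2f_*\cO_\cX$,
and both commute with base change. By continuity, $\sigma$ has order $n$,
fixes the support of $\cR$ pointwise, and acts on $\cE$ by $\zeta$.

\begin{lemma}\label{lem:contract}
Let $S\subset Z$ be an irreducible curve over which all fibers of $f$
have periods in the same countable set. Then $a(S)$ is a point.
\end{lemma}

\begin{proof}
Shrink $S$ and take $v$ from Proposition~\ref{prop:torelli}. Replacing
$v$ by $\frac1n\sum_{i=1}^{n}\sigma^i_*v$, we make it $\sigma$-invariant.
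A derivation on a complex space has a local flow \cite{Kau65}. As $f$ is
proper, over a small disk $(C,0)\subset S$ this flow gives a
$\sigma$-equivariant trivialization $\cX|_C\simeq X_0\times C$.

Since $\sigma$ multiplies a nowhere vanishing section of $\omega_{X_0}$
by $\zeta\ne1$, it is not the identity on any component of $X_0$. So
$\Fix(\sigma|_{X_0})$ has dimension at most one. The divisor $\cR|_C$ is
supported on $\Fix(\sigma|_{X_0})\times C$, hence it equals
$R_0\times C$. Thus all pairs over $C$ are isomorphic. As $M$ is finite
over the moduli space of pairs, $a$ is constant on $S$.
\end{proof}

\begin{lemma}\label{lem:hodge}
The identification $\cE=b^*\cL$ over $Z^\circ$ extends to an isomorphism
over $Z$.
\end{lemma}

\begin{proof}
Since $Z$ is normal, it suffices to check this on smooth pointed curves
$(C,0)\to Z$ for which $C^*=C\setminus 0$ maps to $Z^\circ$. Both sides
commute with finite base change, so we may assume that the induced family
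$X\to C$ has a semistable resolution $\widetilde X\to X$.

The threefold $X$ is Gorenstein and is canonical away from $X_0$. The
pair $(X,X_0)$ is log canonical by inversion of adjunction. Removing the
Cartier divisor $X_0$ from the boundary raises by at least $1$ the
discrepancy of every divisor centered in $X_0$. So $X$ is canonical, and
$\omega_{X/C}$ and $\omega_{\widetilde X/C}$ have the same direct image
on $C$. For a semistable family this direct image is the canonical
extension of the bundle $H^{2,0}$ \cite{Ste76}, which is the pullback of
$\cL$.
\end{proof}

\begin{lemma}\label{lem:countable}
For each $p\in\oY{}^\circ$ there is a countable set $K_p\subset\bC$ such
that all fibers $X_z$ with $b(z)=p$ have periods in $K_p$.
\end{lemma}

\begin{proof}
Let $P$ be a small polydisk around $p$ and $w$ a generator of $\cL$ on
$P$. A flat section $\beta$ of $\bV$ over $P\cap Y$ extends
holomorphically to the canonical extension, so $\beta\cdot w$ is a
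holomorphic function on $P$. Put
\[
  K_p=\{(\beta\cdot w)(p)\mid \beta\in H^0(P\cap Y,\bV)\}.
\]

Given $z$, choose a disk $(C,0)\to(Z,z)$ lying over $P$, with $C^*$
mapping to $Z^\circ$. We take it so small that the induced family
$X\to C$ retracts onto $X_z$. A class $\alpha\in
H^2(X_z,\bQ)=H^2(X,\bQ)$ defines a section of $R^2f_*\cO_X$. By
Lemma~\ref{lem:hodge}, $w$ trivializes the dual of this line bundle, so
the section becomes a holomorphic function $h$ on $C$. We must show that
$h(0)\in K_p$.

For $t\ne0$ we have $h(t)=\alpha_t\cdot w$, where $\alpha_t$ is obtained
by pulling $\alpha$ back to the minimal resolution of $X_t$ and
projecting to $\bV$. These classes form a single-valued flat section over
$C^*$. We claim that it is pulled back from some $\beta\in H^0(P\cap
Y,\bV)$. This is clear if $p\in Y$. Otherwise $\pi_1(P\cap Y)=\bZ$
because the boundary is smooth at $p$, and a loop in $C^*$ maps to a
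positive multiple of the generator. A unipotent operator has the same
invariants as any of its positive powers, and the claim follows. Letting
$t\to0$ gives $h(0)=(\beta\cdot w)(p)$.
\end{proof}

\begin{corollary}\label{cor:regular}
The rational map $\varphi\colon\oY\dashrightarrow M$ is regular on
$\oY{}^\circ$.
\end{corollary}

\begin{proof}
The fiber over $p$ of the closure of the graph of $\varphi$ is
$a(b^{-1}(p))$. For $p\in\oY{}^\circ$ it is finite by
Lemmas~\ref{lem:contract} and~\ref{lem:countable}. Apply Zariski's main
theorem.
\end{proof}

\subsection{Comparison with toroidal and Baily--Borel compactifications}

\begin{proposition}\label{prop:fan}
There is a $\Gamma$-admissible fan for which $\varphi\colon\oY\to M$ is a
morphism.
\end{proposition}

\begin{proof}
Embed $M$ in a projective space and let $I$ be the base ideal of
$\varphi$ on the smooth variety $\oY_0$. It is trivial on $Y$ by
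Corollary~\ref{cor:regular}. A lattice point $\nu$ of the fan defines a
monomial valuation $\ord_\nu$. At the generic point of a stratum, expand
generators of $I$ as power series in the equations $t_1,\dots,t_k$ of the
boundary. On the corresponding cone,
\[
  \ord_\nu(I)=\min\{\langle\nu,m\rangle\mid t^m
  \text{ occurs in one of the generators}\},
\]
and finitely many exponents $m$ suffice. Let $\oY$ be given by the
subdivision into the domains of linearity of this concave function. The
subdivision is projective, and it is $\Gamma$-admissible since $I$ is
$\Gamma$-invariant. On $\oY$ the function $\nu\mapsto\ord_\nu(I)$ defines
a Cartier divisor $D$ supported on the boundary, and
\[
  I\cdot\cO_{\oY}=I'\cdot\cO_{\oY}(-D),
  \qquad\text{where }\ord_\nu(I')=0\text{ for all }\nu.
\]
It remains to show that the ideal $I'$ is trivial at every boundary
point $p$.

Choose a primitive $\nu$ in the relative interior of the cone whose
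stratum contains $p$, and make the star subdivision at $\nu$. The
divisorial stratum $O_\nu$ maps onto the stratum of $p$. On the smooth
variety $Y\cup O_\nu$ the pullback of $I'$ vanishes on no divisor, so it
is the base ideal of $\varphi$ there. It is trivial by
Corollary~\ref{cor:regular}, applied to the star subdivision. Hence $I'$
is trivial at $p$.
\end{proof}

\begin{proposition}\label{prop:bb}
For this fan, the map $\oY/\Gamma\to\BB$ factors through the birational
morphism $\oY/\Gamma\to M$.
\end{proposition}

\begin{proof}
A complete curve in a fiber of $\oY/\Gamma\to M$ is the image of a
complete curve $S\subset Z$ contracted by $a$. The family of stable pairs
becomes trivial on a finite cover of $S$, so $\deg\cE|_S=0$. By
Lemma~\ref{lem:hodge}, also $\deg b^*\cL|_S=0$, and $S$ maps to a point of
$\BB$. Since $M$ is normal, the fibers of $\oY/\Gamma\to M$ are
connected. So the map to $\BB$ is constant on them, and it descends
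to~$M$.
\end{proof}

\section{Recognizability and the main theorem}
\label{sec:recognizable}

\subsection{Kulikov families}

A \emph{Kulikov model} $X\to(C,0)$ is a degeneration of algebraic K3
surfaces such that $X$ is a smooth algebraic space, $K_X\sim_C0$, and
$X_0$ is reduced with normal crossings. We call it a \emph{smoothing} of
$X_0$, allowing $X_0$ itself to be smooth. We replace $C$ by a small disk
with coordinate $t$.

Let $B$ be a polydisk with coordinates $y=(y_i)$. A \emph{Kulikov family}
is a proper holomorphic map $\cX\to C\times B$ with trivial relative
dualizing sheaf and with K3 fibers for $t\neq 0$, which locally on $\cX$
is the product of $\mathrm{id}_B$ with one of the maps $t=x_1$,
$t=x_1x_2$, $t=x_1x_2x_3$ on $\bC^3$. We shrink $C$ and $B$ without
comment. Two classical facts are needed.

\smallskip
\noindent\textbf{Deformations}
(\cite[Thm.~5.10]{Fri83}, \cite{KN94}; see also \cite{FS86}).
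The sheaf $\Theta$ of vector fields on $X$ annihilating $t$ is locally
free, and $H^0(X_t,\Theta|_{X_t})=0$ for all $t$, including $t=0$. There
is a Kulikov family $\cU\to S$ with central fiber $X_0$ and the following
properties.
\begin{enumerate}
\item Every smoothing of $X_0$ is the restriction of $\cU$ to an arc
$y=y(t)$ through the origin, for a suitable coordinate $t$, once the
identification of its central fiber is changed by an element of
$\Aut^0(X_0)$.
\item The logarithmic Kodaira--Spencer map is surjective. In terms of
periods, let $N$ be the logarithm of monodromy and write the period point
as $\exp\big(\frac{\log t}{2\pi i}N\big)w(t,y)$, with $w$ holomorphic and
nowhere zero. Then $Nw$ and the $\partial w/\partial y_i$ span
$w^\perp/\bC w$ at the origin.
\end{enumerate}
In Type I, $S$ is the Kuranishi space times a disk. In Type III it is the
smoothing component. In Type II it is the slice of that component on
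which all double curves have the same smoothing parameter.

\smallskip
\noindent\textbf{Flops} (\cite{SB83}; see also \cite{Kol89}).
A birational map of Kulikov models over $C$ is a sequence of elementary
modifications followed by an isomorphism. An elementary modification is
the flop of a smooth rational curve $E\subset X_0$ of one of three kinds:
a $(-2)$-curve disjoint from the double locus, a $(-1)$-curve meeting the
double locus once, or a double curve of square $-1$ on both branches.

\smallskip
Each such flop extends to any Kulikov family $\cX$ with
$\cX|_{C\times0}=X$. In the first case, a neighborhood of $E$ in $\cX$ is
pulled back from a small resolution of $x_1x_2=x_3^2-u^2$, by a function
$u$ on $C\times B$ which has no zeros on $C^*\times0$. One substitutes
the other small resolution, as in \cite{BR75}. In the other two cases,
$E$ has normal bundle $\cO(-1)^{\oplus2}$ in $X$. It deforms over
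$0\times B$, since $(-1)$-curves and double curves do, and one performs
the Atiyah flop with parameters in $B$. The branches of $\{t=0\}$ remain
smooth and transverse over $B$, as they are so at $y=0$.

Thus any sequence of elementary modifications of $X$ extends to a
bimeromorphic map of Kulikov families
\begin{equation}\label{eq:flop}
  \Phi\colon\cX\dashrightarrow\cX^+.
\end{equation}
It is a local isomorphism at a general point of each component of $X_0$.
It is also an isomorphism over an open set $W\subset C^*\times B$ which
contains $C^*\times0$ and is the complement of a hypersurface in
$C\times B$.

\begin{lemma}\label{lem:extend}
Let $\cX^+$, $\cX$ be Kulikov families over $C\times B$, restricting to
Kulikov models $X^+$, $X$ over $C\times0$. Let $\tau$ be an isomorphism
between them over a neighborhood of $C^*\times0$, whose restriction to
$C^*\times0$ extends to an isomorphism $X^+\to X$. Then the germ of
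$\tau$ along $C^*\times 0$ extends to an isomorphism over a neighborhood
of the origin.
\end{lemma}

\begin{proof}
Put $X^*=X\setminus X_0$. The vanishing of $H^0(X_t,\Theta|_{X_t})$ shows
that $H^0(X^*,\Theta)=0$ and that $H^1(X,\Theta)$ has no $t$-torsion.
Hence $H^1(X,\Theta)\to H^1(X^*,\Theta)$ is injective.

Let $\mathfrak m=(y_i)$, and suppose that $\tau$ extends over $X$ modulo
$\mathfrak m^k$. Both families are locally trivial deformations of
$X\to C$. So the obstruction to lifting this isomorphism modulo
$\mathfrak m^{k+1}$ lies in
$H^1(X,\Theta)\otimes\mathfrak m^k/\mathfrak m^{k+1}$. It vanishes on
$X^*$, hence it vanishes. The lift agrees with $\tau$ because
$H^0(X^*,\Theta)=0$. By induction, $\tau$ extends formally.

In local coordinates near a point of $X_0^+$, the extension is given by
power series in $y$, whose coefficients are holomorphic on a closed
polydisk $|x_i|\le r$. The torus $|x_1|=|x_2|=|x_3|=r$ lies over $C^*$,
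so on it the coefficients satisfy Cauchy estimates. By the maximum
principle they satisfy the same estimates on the polydisk. The series
therefore converge for small $y$. They glue to an isomorphism near the
compact set $X_0^+$.
\end{proof}

\subsection{Recognizable divisors}

Consider a smoothing of $X_0$ into $F_\rho$, viewed as an arc in $S$. The
isometry $\sigma^*$ commutes with the monodromy, so it extends to a flat
automorphism of the second cohomology of $\cU$ over $S\setminus\{t=0\}$.
We call this automorphism the \emph{$\rho$-structure} on $X_0$ induced by
the smoothing, and denote it again by $\rho$.

\begin{definition}\label{def:recognizable}
The divisor $R$ is \emph{recognizable} for $F_\rho$ if each Kulikov
surface $X_0$ with a $\rho$-structure contains a divisor $R_0$ with the
following property. On every smoothing into $F_\rho$ which induces this
structure, the flat limit of the curves $R_t$ is $R_0$, up to
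$\Aut^0(X_0)$.
\end{definition}

\begin{remark}
The $\rho$-structure plays the role of the lattice polarization on $X_0$
in \cite{AE23}. It is left implicit in \cite{AEH24}, where the proof
compares smoothings that are deformations of one another. It cannot be
dropped. A general intersection of divisors of bidegrees $(1,1)$ and
$(2,2)$ in $\bP^2\times\bP^2$ is a smooth K3 surface which is a double
plane in two ways, with different ramification curves.
\end{remark}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:g2}. Then $\Fslc$ is a semitoroidal compactification of
$\bD_\rho/\Gamma_\rho$, and the fixed curve $R$ is recognizable for
$F_\rho$.
\end{theorem}

\begin{proof}
The first statement follows from Propositions~\ref{prop:fan},
\ref{prop:bb}, and~\ref{prop:sandwich}. For the second, let $(X,\sigma)$
and $(X',\sigma')$ be smoothings of $X_0$ inducing the same
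$\rho$-structure. After acting by $\Aut^0(X_0)$, they are given by two
arcs in
\[
  S_\rho=\{(t,y)\in S\mid [w(t,y)]\in Q_\rho\}.
\]
By property (2), the map $(c,t,y)\mapsto(t,[\exp(cN)w(t,y)])$ from
$\bC\times S$ to $\bC\times Q$ is a submersion at the origin. Since $N$
commutes with $\rho$, the preimage of $\bC\times Q_\rho$ is $\bC\times
S_\rho$. Hence $S_\rho$ is smooth over the $t$-line. So we can write
$S_\rho=C\times B$, with the first arc equal to $C\times0$. Let $\cX$ be
the restriction of $\cU$ to $S_\rho$.

We first extend $\sigma$ to $\cX$. On every fiber with $t\ne0$, the
isometry $\rho$ preserves the Hodge structure, and an invariant ample
class remains ample on nearby fibers. By the Torelli theorem, $\sigma$
extends over a neighborhood of $C^*\times0$. Factor the birational map
$\sigma\colon X\dashrightarrow X$ into elementary modifications and an
isomorphism, and extend the modifications to a map $\Phi$ as in
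\eqref{eq:flop}. Lemma~\ref{lem:extend} applies to
$\tau=\sigma\circ\Phi^{-1}$. Thus, after shrinking the base,
$\tilde\sigma=\tau\circ\Phi$ is a bimeromorphic automorphism of $\cX$. It
is biregular over $W$ and holomorphic at a general point of each
component of $X_0$. Since $W$ is connected, $\tilde\sigma$ acts on
cohomology by $\rho$ over $W$. In particular, it multiplies a generator
of the relative dualizing sheaf by $\zeta$.

The fixed curves of genus $g$ form a smooth family over $W$. As
$\tilde\sigma$ is meromorphic, the closure of this family is a divisor
$\cR$ on the manifold $\cX$. It contains no component of $X_0$. Otherwise
$\tilde\sigma$ would be the identity on an open subset of $X_0$, while
multiplying a nonzero $2$-form there by $\zeta\neq1$. So
$R_0=\cR|_{X_0}$ is a Cartier divisor.

Near any point $t\ne0$ of the second arc, $\sigma'$ also extends to the
neighboring fibers of $\cX$. The extension acts by $\rho$, so it equals
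$\tilde\sigma$ over the dense set $W$. Hence near this point $\cR$ is its
family of fixed curves of genus $g$. It follows that $\cR|_{X'}$ has no
vertical components and restricts to $R'_t$ for $t\ne0$. The same holds
for $X$. Therefore both flat limits are equal to $R_0$.
\end{proof}

\begin{thebibliography}{BFMT25}

\bibitem[ADH24]{ADH24}
V.~Alexeev, A.~Deopurkar, and C.~Han, \emph{Compactifications of moduli
spaces of K3 surfaces with a higher-order nonsymplectic automorphism},
arXiv:2412.11256.

\bibitem[AE22]{AE22}
V.~Alexeev and P.~Engel, \emph{Compactifications of moduli spaces of K3
surfaces with a nonsymplectic involution}, arXiv:2208.10383.

\bibitem[AE23]{AE23}
V.~Alexeev and P.~Engel, \emph{Compact moduli of K3 surfaces}, Ann. of
Math. (2) \textbf{198} (2023), 727--789.

\bibitem[AEH24]{AEH24}
V.~Alexeev, P.~Engel, and C.~Han, \emph{Compact moduli of K3 surfaces with
a nonsymplectic automorphism}, Trans. Amer. Math. Soc. Ser. B \textbf{11}
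(2024); arXiv:2110.13834.

\bibitem[AET23]{AET23}
V.~Alexeev, P.~Engel, and A.~Thompson, \emph{Stable pair compactification
of moduli of K3 surfaces of degree 2}, J. Reine Angew. Math. \textbf{799}
(2023).

\bibitem[AMRT10]{AMRT10}
A.~Ash, D.~Mumford, M.~Rapoport, and Y.-S.~Tai, \emph{Smooth
compactifications of locally symmetric varieties}, 2nd ed., Cambridge Univ.
Press, 2010.

\bibitem[BFMT25]{BFMT25}
B.~Bakker, S.~Filipazzi, M.~Mauri, and J.~Tsimerman, \emph{Baily--Borel
compactifications of period images and the b-semiampleness conjecture},
arXiv:2508.19215.

\bibitem[Bor72]{Bor72}
A.~Borel, \emph{Some metric properties of arithmetic quotients of symmetric
spaces and an extension theorem}, J. Differential Geom. \textbf{6} (1972).

\bibitem[BR75]{BR75}
D.~Burns and M.~Rapoport, \emph{On the Torelli problem for k\"ahlerian K-3
surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975).

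\bibitem[Del74]{Del74}
P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44}
(1974).

\bibitem[DK07]{DK07}
I.~Dolgachev and S.~Kond\=o, \emph{Moduli of K3 surfaces and complex ball
quotients}, Arithmetic and geometry around hypergeometric functions, Progr.
Math. 260, Birkh\"auser, 2007.

\bibitem[FG24]{FG24}
R.~Friedman and P.~Griffiths, \emph{Limiting mixed Hodge structures
associated to I-surfaces with simple elliptic singularities},
arXiv:2408.02062.

\bibitem[Fri83]{Fri83}
R.~Friedman, \emph{Global smoothings of varieties with normal crossings},
Ann. of Math. (2) \textbf{118} (1983).

\bibitem[FS86]{FS86}
R.~Friedman and F.~Scattone, \emph{Type III degenerations of K3 surfaces},
Invent. Math. \textbf{83} (1986).

\bibitem[GNPP88]{GNPP88}
F.~Guill\'en, V.~Navarro Aznar, P.~Pascual Gainza, and F.~Puerta,
\emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes
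in Math. 1335, Springer, 1988.

\bibitem[Kau65]{Kau65}
W.~Kaup, \emph{Infinitesimale Transformationsgruppen komplexer R\"aume},
Math. Ann. \textbf{160} (1965).

\bibitem[KK10]{KK10}
J.~Koll\'ar and S.~Kov\'acs, \emph{Log canonical singularities are Du
Bois}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[KN94]{KN94}
Y.~Kawamata and Y.~Namikawa, \emph{Logarithmic deformations of normal
crossing varieties and smoothing of degenerate Calabi--Yau varieties},
Invent. Math. \textbf{118} (1994).

\bibitem[KO68]{KO68}
N.~Katz and T.~Oda, \emph{On the differentiation of de Rham cohomology
classes with respect to parameters}, J. Math. Kyoto Univ. \textbf{8} (1968).

\bibitem[Kol89]{Kol89}
J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. \textbf{113} (1989), 15--36.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge
Univ. Press, 2013.

\bibitem[Kol23]{Kol23}
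J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ.
Press, 2023.

\bibitem[Loo03]{Loo03}
E.~Looijenga, \emph{Compactifications defined by arrangements, II: Locally
symmetric varieties of type IV}, Duke Math. J. \textbf{119} (2003).

\bibitem[Mum77]{Mum77}
D.~Mumford, \emph{Hirzebruch's proportionality theorem in the non-compact
case}, Invent. Math. \textbf{42} (1977).

\bibitem[Oda22]{Oda22}
Y.~Odaka, \emph{Semi-toric and toroidal compactifications as log minimal
models, and applications to weak K-moduli}, arXiv:2203.09120.

\bibitem[SB83]{SB83}
N.~Shepherd-Barron, \emph{Extending polarizations on families of K3
surfaces}, The birational geometry of degenerations, Progr. Math. 29,
Birkh\"auser, 1983.

\bibitem[Ste76]{Ste76}
J.~Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31}
(1976).

\bibitem[Tev07]{Tev07}
J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J.
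Math. \textbf{129} (2007).

\bibitem[Vis89]{Vis89}
A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their
moduli spaces}, Invent. Math. \textbf{97} (1989).

\end{thebibliography}
\end{document}
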